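\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of essential self-adjointness]{A short proof of essential self-adjointness \\ for real principal type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura and Taira proved that a symmetric real principal type operator on $\R^n$ with asymptotically constant coefficients is essentially self-adjoint if its null trajectories are not trapped. We derive this theorem, for every order $m\geq 2$ and all long-range perturbations, from one commutator estimate in the Sobolev space of order $-m/2$. The proof needs no regularity theory for the deficiency vectors.
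\end{abstract}

\maketitle

\section{Introduction}

This note concerns the essential self-adjointness of a differential operator $P=\Op(p)$ on $\R^n$, $n\geq 1$, where $\Op$ is the Weyl quantization and $p$ is a real symbol which need not be elliptic. Our purpose is to give a short proof of the main theorem of Nakamura and Taira \cite{NT1}, and we work under their two hypotheses. The first describes the symbol. We write $\jap{x}=(1+|x|^2)^{1/2}$.

\begin{ass}\label{assa}
Let $m\geq 2$ and
\[
p(x,\xi)=\sum_{|\alpha|\leq m}a_\alpha(x)\xi^\alpha,\quad
p_m(x,\xi)=\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha,\quad
p_0(\xi)=\sum_{|\alpha|=m}b_\alpha\xi^\alpha,
\]
with $a_\alpha\in C^\infty(\R^n;\R)$ and $b_\alpha\in\R$. Put $b_\alpha=0$ for $|\alpha|<m$. For some $\mu>0$ and all $\alpha,\beta$,
\[
|\pa_x^\beta(a_\alpha(x)-b_\alpha)|\leq C_\beta\jap{x}^{-\mu-|\beta|}.
\]
In addition, $|\pa_\xi p_0(\xi)|$ and $|\pa_\xi p_m(x,\xi)|$ both lie between $C^{-1}|\xi|^{m-1}$ and $C|\xi|^{m-1}$, with $C$ independent of $(x,\xi)$.
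\end{ass}

The second is the null non-trapping condition. It refers to the integral curves $(y(t),\eta(t))$ of the Hamilton vector field
\[
H_{p_m}=\pa_\xi p_m\cdot\pa_x-\pa_x p_m\cdot\pa_\xi .
\]

\begin{ass}\label{assb}
Every integral curve with $p_m(y(0),\eta(0))=0$ and $\eta(0)\neq 0$ satisfies $|y(t)|\to\infty$ as $t\to\pm\infty$.
\end{ass}

\begin{thm}[Nakamura--Taira \cite{NT1}]\label{main}
Under Assumptions \ref{assa} and \ref{assb}, the operator $P$ with domain $C_c^\infty(\R^n)$ is essentially self-adjoint in $L^2(\R^n)$.
\end{thm}

\begin{rem}
The case $m=2$ includes the Klein--Gordon symbols
\[
\sum_{j,k}g^{jk}(x)(\xi_j-A_j(x))(\xi_k-A_k(x))+W(x),
\]
where $g$ is a long-range perturbation of the Minkowski metric without trapped null geodesics, and $A_j$, $W$ are real long-range potentials.
\end{rem}

For wave operators on Lorentzian scattering spaces, essential self-adjointness is due to Vasy \cite{Va}, whose proof rests on radial point estimates and propagation of singularities. The proof of Theorem \ref{main} in \cite{NT1} combines a time-dependent microlocal smoothing estimate with an iterated radial estimate. The simplest earlier proof that we know of is the later one of Nakamura and Taira \cite{NT2}, which is written for $m=2$. It consists of a semiclassical iteration in the incoming region, an application of H\"ormander's propagation theorem, a second iteration in the outgoing region, and a cut-off argument. Jia, Molodyk and Sussman \cite{JMS} treat radiative spacetimes by propagation estimates in a finer calculus. All these proofs first show that an $L^2$ solution of $Pu=\pm iu$ is regular enough to justify the identity $\Im(u,Pu)=0$.

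We omit this step altogether. We take a solution of $Pu=i\lambda u$ with $\lambda$ large, and test the equation against $Qu$, where $Q$ is a fixed operator of order $-m$. Every pairing is then defined for $u\in L^2$, so nothing has to be regularized or iterated. The real part of the symbol of $Q$ is a positive weight which decreases along the null trajectories. It may increase along other trajectories, and we compensate for this by giving $Q$ an imaginary part proportional to $p_m$. Because the eigenvalue $i\lambda$ is purely imaginary, this correction produces no term containing $\lambda$. The only results we quote are the basic criterion for essential self-adjointness and three standard facts about the Weyl calculus. On the other hand, we do not recover the regularity theorems of the papers above, or the more general geometries of \cite{Va,JMS}.

The ingredients have well-known sources. Testing a deficiency vector against the inverse of a comparison operator is the idea behind Nelson's commutator theorem in the form given by Faris and Lavine \cite{FL}; see also \cite[\S X.5]{RS}. The use of the exponential of a bounded escape function, together with the sharp G\aa rding inequality, is Doi's method for Schr\"odinger type equations \cite{Doi}. Chihara \cite{C} and Kenig, Ponce, Rolvung and Vega \cite{KPRV} extended it to non-elliptic symbols, assuming that \emph{no} trajectory is trapped. For Klein--Gordon operators, a related smoothing estimate for the resolvent under null non-trapping is due to Taira \cite{T}. Our escape function is built in the manner of \cite{Doi}, from a Morawetz type multiplier at infinity and an integral along the flow (for the latter compare \cite[\S 6.4]{DH}). Adding a multiple of the symbol to handle the elliptic region is also a familiar device in commutator arguments. The contribution of this note is to combine these ideas in one test operator which acts directly on the deficiency vectors.

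Section \ref{pre} recalls the calculus and records a consequence of the G\aa rding inequality. Section \ref{proof} deduces Theorem \ref{main} from two inequalities for $Q$ and then proves them. The escape function is constructed in Appendix \ref{app}, which is the only place where the classical flow appears.

\section{Preliminary}\label{pre}

The inner product $(\cdot,\cdot)$ of $L^2=L^2(\R^n)$ is linear in the second variable. With $D=-i\pa_x$, we put
\[
\norm{u}_{s,r}=\norm{\jap{D}^s\jap{x}^r u}_{L^2},\qquad \norm{u}_s=\norm{u}_{s,0}.
\]
The class $S^{k,\ell}$ consists of the smooth functions on $\R^{2n}$ with
\[
|\pa_x^\alpha\pa_\xi^\beta a(x,\xi)|\leq C_{\alpha\beta}\jap{\xi}^{k-|\beta|}\jap{x}^{\ell-|\alpha|}
\quad\text{for all }\alpha,\beta,
\]
and $\{a,b\}=\pa_\xi a\cdot\pa_x b-\pa_x a\cdot\pa_\xi b$. Assumption \ref{assa} gives
\begin{equation}\label{orders}
p,\ p_m\in S^{m,0},\qquad p-p_m\in S^{m-1,-\mu},\qquad \pa_xp,\ \pa_xp_m\in S^{m,-1-\mu}.
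\end{equation}

The formal adjoint of $\Op(a)$ is $\Op(\bar a)$. The following facts hold for $a\in S^{k,\ell}$, $b\in S^{k',\ell'}$ and $u\in\mathcal S(\R^n)$. They are Theorems 18.5.4, 18.6.3 and 18.6.7 of \cite{Ho} for the metric $\jap{x}^{-2}dx^2+\jap{\xi}^{-2}d\xi^2$, the last two after composition with powers of $\jap{x}$ and $\jap{D}$.
\begin{enumerate}
\item[(F1)] \emph{Composition.} $\Op(a)\Op(b)=\Op(a\# b)$, where
\[
a\# b-ab-\tfrac{1}{2i}\{a,b\}\in S^{k+k'-2,\,\ell+\ell'-2}.
\]
\item[(F2)] \emph{Boundedness.} $\norm{\Op(a)u}_{s-k,r-\ell}\leq C\norm{u}_{s,r}$ for all $s,r\in\R$. In particular, $|(u,\Op(a)u)|\leq C\norm{u}^2_{k/2,\ell/2}$.
\item[(F3)] \emph{Sharp G\aa rding inequality.} If $a\geq 0$, then
\[
(u,\Op(a)u)\geq -C\norm{u}^2_{(k-1)/2,(\ell-1)/2}.
\]
\end{enumerate}

\begin{lem}\label{garding}
Let $0<\delta\leq 1$ and let $f\in S^{-1,-1}$ be real. Suppose that for some $c,\nu>0$ we have $f\geq c\jap{\xi}^{-1}\jap{x}^{-1-\delta}$ whenever $|\xi|\geq\nu$. Then
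\[
(u,\Op(f)u)\geq -C\norm{u}_{-m/2}^2,\qquad u\in\mathcal S(\R^n).
\]
\end{lem}

\begin{proof}
Let $\rho=\jap{x}^{-(1+\delta)/2}$. If $C_1$ is large, then
\[
f-c\rho^2\jap{\xi}^{-1}+C_1\jap{\xi}^{-m}\jap{x}^{-1}
\]
is a non-negative element of $S^{-1,-1}$, and we apply (F3) to it. By (F1), $\Op(\rho^2\jap{\xi}^{-1})$ and $\rho\jap{D}^{-1}\rho$ differ by an element of $\Op S^{-2,-2}$. Using (F2), we obtain
\[
(u,\Op(f)u)\geq c\norm{\rho u}_{-1/2}^2-C_2\norm{u}_{-1,-1}^2-C_2\norm{u}_{-m/2}^2 .
\]
Since $\delta\leq 1$, we have $\norm{u}_{-1,-1}\leq C\norm{\rho u}_{-1}$. The first two terms on the right are therefore bounded below by
\[
\int\bigl(c\jap{\xi}^{-1}-C_3\jap{\xi}^{-2}\bigr)|\widehat{\rho u}(\xi)|^2\,d\xi .
\]
The factor in parentheses is negative only on a bounded set, so it is at least $-C_4\jap{\xi}^{-m}$. It remains to note that $\norm{\rho u}_{-m/2}\leq C\norm{u}_{-m/2}$.
\end{proof}

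\section{Proof of Theorem \ref{main}}\label{proof}

The theorem is a consequence of the following proposition.

\begin{prop}\label{key}
There are $Q\in\Op S^{-m,0}$ and $c,C>0$ such that, for all $u\in L^2$,
\begin{align}
\Re(u,Qu)&\geq c\norm{u}_{-m/2}^2,\label{ineq1}\\
\Im(u,PQu)&\geq -C\norm{u}_{-m/2}^2.\label{ineq2}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda>C/c$ and $u\in\Ker(P^*-i\lambda)$. Then $(u,P\varphi)=-i\lambda(u,\varphi)$ for $\varphi\in C_c^\infty(\R^n)$. This extends to $\varphi\in H^m(\R^n)$, because $P:H^m\to L^2$ is bounded. We may thus take $\varphi=Qu\in H^m$, and the imaginary parts give
\[
-C\norm{u}_{-m/2}^2\leq \Im(u,PQu)=-\lambda\Re(u,Qu)\leq -\lambda c\norm{u}_{-m/2}^2 .
\]
Hence $u=0$. The symbol $-p$ also satisfies Assumptions \ref{assa} and \ref{assb}, so $\Ker(P^*+i\lambda)=\{0\}$ for large $\lambda$ as well. A symmetric operator for which both kernels vanish for some $\lambda>0$ is essentially self-adjoint \cite[Theorem VIII.3 and its Corollary]{RS}.
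\end{proof}

We define the symbol of $Q$ in Subsection \ref{weight}, and verify \eqref{ineq1} and \eqref{ineq2} in Subsection \ref{ineq}.

\subsection{The weight function}\label{weight}

Fix $0<\delta<\min(\mu,1)$, and a real function $\theta\in C^\infty(\R^n_\xi)$ which vanishes near $0$ and equals $1$ for $|\xi|\geq 1$. On $X=\R^n\times(\R^n\setminus\{0\})$ we consider the rescaled vector field
\[
V=|\xi|^{1-m}H_{p_m}.
\]
The non-trapping condition enters only through the next lemma, whose proof is in Appendix \ref{app}.

\begin{lem}\label{escape}
There are $L>0$ and a real function $G\in C^\infty(X)$, with $\theta G\in S^{0,0}$, such that
\begin{equation}\label{esc}
VG+L\jap{x}^{-2}|\xi|^{-2m}p_m^2\geq\jap{x}^{-1-\delta}\quad\text{on }X.
\end{equation}
\end{lem}

By \eqref{orders} we have $|V\log\jap{\xi}|\leq C_0\jap{x}^{-1-\mu}$ on $X$. Let $N=mC_0+1$, and define the real symbols
\begin{align*}
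q_1&=\jap{\xi}^{-m}e^{-N\theta G}\in S^{-m,0},\\
q_2&=\tfrac12NL\,\theta(\xi)\jap{x}^{-2}|\xi|^{-m-1}p_m\,q_1\in S^{-m-1,-2}.
\end{align*}
Since $\theta G$ is bounded, $q_1\geq c\jap{\xi}^{-m}$ for some $c>0$. For $|\xi|>1$, direct differentiation and \eqref{esc} give
\begin{equation}\label{bracket}
\begin{aligned}
&2p_mq_2-\{p_m,q_1\}\\
&\quad=|\xi|^{m-1}q_1\Bigl(N\bigl(VG+L\jap{x}^{-2}|\xi|^{-2m}p_m^2\bigr)+mV\log\jap{\xi}\Bigr)\\
&\quad\geq|\xi|^{m-1}q_1\jap{x}^{-1-\delta}\geq c'\jap{\xi}^{-1}\jap{x}^{-1-\delta}
\end{aligned}
\end{equation}
with $c'>0$. We set
\[
Q=\Op(q),\qquad q=q_1+M\jap{\xi}^{-m-1}+iq_2\in S^{-m,0},
\]
where the constant $M>0$ is chosen below.

\subsection{The operator inequalities}\label{ineq}

\begin{proof}[Proof of Proposition \ref{key}]
Both $Q$ and $PQ$ are bounded on $L^2$, so we may assume $u\in\mathcal S(\R^n)$. By (F3), applied to $q_1-c\jap{\xi}^{-m}\geq 0$, there is $M>0$ such that
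\[
(u,\Op(q_1)u)\geq c\norm{u}_{-m/2}^2-M\norm{u}_{-(m+1)/2}^2 .
\]
With this $M$ in the definition of $Q$, we have \eqref{ineq1}.

Next, $2\Im(u,PQu)=(u,\Op(f)u)$ with $f=2\Im(p\# q)$. By (F1),
\[
f=2pq_2-\{p,\,q_1+M\jap{\xi}^{-m-1}\}+e_0,\qquad e_0\in S^{-2,-2}.
\]
In particular $f\in S^{-1,-1}$. We rewrite this as $f=2p_mq_2-\{p_m,q_1\}+e$, where
\[
e=2(p-p_m)q_2-\{p-p_m,q_1\}+M\,\pa_xp\cdot\pa_\xi\jap{\xi}^{-m-1}+e_0 .
\]
By \eqref{orders}, the first three terms belong to $S^{-2,-1-\mu}$, and so $e\in S^{-2,-1-\delta}$. Now \eqref{bracket} yields
\[
f\geq\bigl(c'-C\jap{\xi}^{-1}\bigr)\jap{\xi}^{-1}\jap{x}^{-1-\delta},\qquad |\xi|>1.
\]
Thus Lemma \ref{garding} applies to $f$, and \eqref{ineq2} follows.
\end{proof}

\appendix
\section{Construction of the escape function}\label{app}

Here we prove Lemma \ref{escape}. Let $w=Vx=|\xi|^{1-m}\pa_\xi p_m$ be the velocity of the flow of $V$. By Assumption \ref{assa}, on $X$ we have
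\begin{equation}\label{vel}
0<c_0\leq|w|\leq C,\qquad |Vw|\leq C\jap{x}^{-1-\mu},\qquad |V\xi|\leq C|\xi|.
\end{equation}
Hence the flow of $V$ on $X$ is complete. It commutes with the dilations in $\xi$, so its position component $z(t)=z(t;x,\xi)$ is homogeneous of degree $0$ in $\xi$. The same is true of $G_0$, $G_1$, $VG_0$, $VG_1$ and $h$ below.

\begin{proof}[Proof of Lemma \ref{escape}]
\emph{Step 1: large $|x|$.} Write $r=|x|$ and $\hat x=x/r$. Given $R$ with $R^\delta\geq 2$, take a non-decreasing $\psi\in C^\infty(\R)$ which equals $0$ for $r\leq R$ and $1$ for $r\geq R+1$. Put
\[
\phi(r)=\psi(r)(1-r^{-\delta}),\qquad G_0=\phi(r)\,\hat x\cdot w .
\]
Then $\theta G_0\in S^{0,0}$, and
\[
VG_0=\phi'(r)(\hat x\cdot w)^2+\frac{\phi(r)}{r}\bigl(|w|^2-(\hat x\cdot w)^2\bigr)+\phi(r)\,\hat x\cdot Vw .
\]
Both $\phi'(r)$ and $\phi(r)/r$ are at least $\delta\psi(r)r^{-1-\delta}$, and $0\leq\phi\leq\psi$. Since $\delta<\mu$, \eqref{vel} allows us to fix $R$ so large that
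\begin{equation}\label{outer}
VG_0\geq\psi(r)\bigl(\delta c_0^2r^{-1-\delta}-Cr^{-1-\mu}\bigr)\geq c_1\psi(r)\jap{x}^{-1-\delta}
\end{equation}
on $X$, with $c_1>0$.

\emph{Step 2: null directions over a ball.} Consider the compact set
\[
K=\{(x,\xi)\mid |x|\leq R+1,\ |\xi|=1,\ p_m(x,\xi)=0\},
\]
and take $\chi\in C_c^\infty(\R^n;[0,1])$ equal to $1$ for $|x|\leq R+1$. The field $H_{p_m}$ vanishes at $\xi=0$, and on $X$ it is a positive multiple of $V$. The two fields therefore have the same forward orbits in $X$. By Assumption \ref{assb}, the increasing family of open sets
\[
U_T=\{(x,\xi)\in X\mid \chi(z(t))<1\text{ for some }t\in(0,T)\},\qquad T>0,
\]
covers $K$. We fix $T$ with $K\subset U_T$, and set
\[
G_1(x,\xi)=-\int_0^T(T-t)\,\chi(z(t;x,\xi))\,dt .
\]
As $w$ is bounded, $G_1$ vanishes for $|x|\geq R_1$, with some $R_1\geq R+1$. Hence $\theta G_1\in S^{0,0}$. Integration by parts gives
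\[
VG_1=-\int_0^T(T-t)\frac{d}{dt}\chi(z(t))\,dt=\int_0^T\bigl(\chi(x)-\chi(z(t))\bigr)\,dt,
\]
which is strictly positive on $K$.

\emph{Step 3: the sum.} Let
\[
h=VG_0+\jap{x}^{-2}|\xi|^{-2m}p_m^2,\qquad K_1=\{(x,\xi)\mid |x|\leq R_1,\ |\xi|=1\}.
\]
By \eqref{outer}, $h\geq 0$, and the zeros of $h$ in $K_1$ all lie in $K$. The compact set $K_1\cap\{VG_1\leq 0\}$ does not meet $K$, so $h$ has a positive lower bound on it. It follows that $VG_1+L_1h>0$ on $K_1$ if $L_1>0$ is large. For $|x|>R_1$ we have $VG_1=0$ and $h\geq c_1\jap{x}^{-1-\delta}$. By compactness and homogeneity, there is $c_2>0$ such that
\[
VG_1+L_1h\geq c_2\jap{x}^{-1-\delta}\quad\text{on }X.
\]
This is \eqref{esc} with $G=(G_1+L_1G_0)/c_2$ and $L=L_1/c_2$.
\end{proof}

\begin{rem}
Step 2 uses only that the forward half of each null trajectory is unbounded in $x$. If $G$ satisfies \eqref{esc} for $p$, then $-G$ satisfies it for $-p$. This one-sided condition is therefore enough for Theorem \ref{main}, whether or not $P$ commutes with complex conjugation (compare \cite[\S 1]{NT1}).
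\end{rem}

\end{document}
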